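# Asymptotically exact drift of spiral waves in large domains with no-flux boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper derives, with proofs, the leading term of the exponentially small drift and frequency shift that a no-flux boundary imposes on a spiral wave. The results apply to general reaction-diffusion systems on large smooth star-shaped domains, under existence and spectral hypotheses on the planar spiral, its wave train, and its boundary layers. The spiral may be unstable. We obtain the far-field asymptotics of the adjoint eigenfunctions, construct drifting spirals, and show that the nonlinear boundary layer enters the drift through one constant. The usual response-function formula replaces this constant by another, which is too small by a factor of two in the long-wave Ginzburg-Landau limit. For stable spirals the law governs the long-time motion. If it oscillates, a disc of radius $R$ supports of order $R$ distinct bound states.

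> A spiral wave feels a distant wall only weakly, although the wall changes the wave completely in its own neighborhood. Perturbation theory about the isolated spiral therefore predicts the range of the interaction, but not its strength. This paper shows how to find the strength from a one-dimensional problem and proves that the resulting law becomes exact as the domain grows.

## I. Introduction

The sensitivity of a spiral wave to perturbations is described by the adjoint eigenfunctions of its linearization. Those associated with translation and rotation are called response functions. Keener [1] used them for scroll filaments, and Biktashev and Holden [2] for drifting spirals. Biktasheva *et al.* [3] computed them for the complex Ginzburg-Landau equation (CGLE) and found them exponentially localized.

Interaction with boundaries is best understood for the CGLE. Aranson, Kramer, and Weber [4] formally matched perturbations of an isolated spiral to the shock between two spirals, and associated bound states with oscillatory perturbations. That physical picture underlies the present work. Aguareles, Chapman, and Witelski [5] derived formal laws of motion on bounded domains at small twist.

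For excitable media, Marcotte and Grigoriev [6] computed unstable drifting spirals of the Karma model as generalized relative periodic orbits, which repeat up to a shift everywhere except near the boundary. In Ref. [7] they found numerically that the leading adjoint eigenfunctions are localized. They estimated the drift by integrating the response functions against the flux of the *unperturbed* spiral through the boundary, while noting that this perturbation is not small. The estimate reproduced the decay and oscillation of the drift, but gave an amplitude of $-0.580$ against the observed $-0.430$. Recently De Coster *et al.* [8] derived formal boundary-integral laws in which the boundary layer obeys a linear phase equation.

The closest rigorous results are due to Sandstede and Scheel [9]. They proved that response functions are exponentially localized. They also constructed spirals at the center of large discs by gluing the planar spiral to a boundary layer, called a boundary sink, and bounded the effect of the boundary by a decaying exponential. Such a bound gives neither the size nor the sign of the effect. The construction also relies on circular symmetry, which excludes drift.

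In this work we remove the symmetry and determine the leading term. Sect. II states the hypotheses. Sect. III presents the results and derives the drift law. Bound states and the relation to the formula of Ref. [7] are discussed in Sect. IV, and conclusions are drawn in Sect. V. The remaining proofs are in the Appendix.

## II. Mathematical preliminaries

We consider
$$\partial_tu=D\nabla^2u+f(u)\ \text{ in }\Omega,\qquad \partial_nu=0\ \text{ on }\partial\Omega,\tag{1}$$
with $D$ positive and diagonal and $f$ smooth. As in Ref. [9], the hypotheses concern particular solutions rather than the form of $f$.

**H1 (spiral).** On $\mathbb R^2$ there is a bounded solution $u_*(x,\tau)$, with $\tau=\omega t$ and $\omega>0$, which depends only on $r$ and $\theta-\tau$ and satisfies
$$u_*=u_0(\xi)+r^{-1}u_1(\xi)+O(r^{-2}),\qquad \xi=kr+b\ln r+\theta-\tau.\tag{2}$$
Here $k\ne0$, the profiles are smooth and $2\pi$-periodic, and $u_0$ is not constant.

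Expansions of this type are derived in Ref. [9]. Below, "periodic" means $2\pi$-periodic in $\tau$, and $\partial_0=\partial_\tau$. The bracket $\langle y,z\rangle$ is the average of $y\cdot z$ over a period, without complex conjugation, and $\langle\!\langle y,z\rangle\!\rangle$ is its spatial integral. The linearization and its adjoint are
$$L=D\nabla^2+f'(u_*)-\omega\partial_\tau,\qquad L^\dagger=D\nabla^2+f'(u_*)^T+\omega\partial_\tau .$$

Far from the core the spiral approaches the plane wave $u_0(kx_1-\tau)$. The linearization about this wave acts on $e^{p\cdot x}\phi(kx_1-\tau)$ through
$$\mathcal L(p)=D\left[(p_1+k\partial_\xi)^2+p_2^2\right]+\omega\partial_\xi+f'(u_0).\tag{3}$$
We call $p\in\mathbb C^2$ a *root* if $\mathcal L(p)$ has a nontrivial $2\pi$-periodic kernel. A root $(\nu,0)$ is *simple* if the kernels of $\mathcal L(\nu,0)$ and its transpose are spanned by single functions $\phi$ and $\psi$ that can be normalized by
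$$2\langle\psi,D(\nu+k\partial_\xi)\phi\rangle=1.\tag{4}$$

**H2 (wave train).**

(a) The only purely imaginary root is $p=0$. Zero is an algebraically simple eigenvalue of $\mathcal L(0)$, and it continues as
$$\lambda(p)=-c_gp_1+d_\parallel p_1^2+d_\perp p_2^2+O(|p|^3),\qquad c_g>0,\quad d_\perp>0.\tag{5}$$

(b) Among the roots $(\nu,0)$ with $\operatorname{Re}\nu>0$, the least real part $\gamma$ is attained only by one simple real root or one simple conjugate pair.

(c) For some $\eta_1\in(\gamma/2,\gamma)$, no root has $\operatorname{Re}p=(\eta_1,0)$.

From now on $\nu$ is a root from (b), and
$$\beta=\left\langle\psi,\,2bD(\nu+k\partial_\xi)\phi'+f''(u_0)[u_1,\phi]\right\rangle,\qquad g(r)=(1+r)^{\operatorname{Re}\beta-1/2}e^{-\gamma r}.\tag{6}$$

**H3 (core).** Every periodic solution of $Lz=0$ that is $O(e^{\eta_1r})$ is a combination of the Goldstone modes $\partial_ju_*$, $j=0,1,2$. There are exponentially decaying real solutions of $L^\dagger w^i=0$ with $\int w^i\cdot\partial_ju_*\,dx=\delta_{ij}$. They have the usual symmetry: $w^0$ and $e^{-i\theta}(w^1+iw^2)$ depend only on $r$ and $\theta-\tau$.

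**H4 (boundary sinks).** For each angle of incidence $\alpha$ in an open interval $I$, with $0\in I\subset(-\pi/2,\pi/2)$, problem (1) on the half-plane $x_1<0$ has a solution
$$u_0(\xi)+s_\alpha(x_1,\xi),\qquad \xi=k(x_1\cos\alpha+x_2\sin\alpha)-\tau.\tag{7}$$
The function $s_\alpha$ is periodic and smooth in $(\alpha,x_1,\xi)$. It and its derivatives decay at a common exponential rate as $x_1\to-\infty$, locally uniformly in $\alpha$. For every $\eta>0$, the linearized no-flux problem about (7) has no nonzero periodic solution that is $O(e^{\eta x_1})$.

These hypotheses allow instabilities with Floquet multipliers different from one, such as alternans. Stability is needed only for Theorem 3 and its corollary, in the following form.

**H5 (stability).** We have $d_\parallel>0$. For real $\ell$ with $|\ell_1|\le|k|/2$, all eigenvalues of $\mathcal L(i\ell)$ have negative real part, except the zero eigenvalue at $\ell=0$. The uniqueness statements of H3 and H4 also hold for nonperiodic solutions that obey the bounds uniformly for $\tau\le0$. For this purpose $\eta_1$ in H3 may be replaced by some $\eta_2\in(0,\eta_1]$.

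The boundary layer will enter through the constant
$$S=\underbrace{-k\langle\psi,Du_0'\rangle}_{S_B}+\langle(\nu-k\partial_\xi)\psi,Ds_0(0,\cdot)\rangle+\int_{-\infty}^0e^{-\nu x}\langle\psi,N_0(s_0)\rangle\,dx,\tag{8}$$
where $N_0(s)=f(u_0+s)-f(u_0)-f'(u_0)s$. Convergence of the integral is shown below. Only the sink at normal incidence appears.

Finally, let $\Omega=R\Omega_1$, where $\Omega_1$ is bounded and smooth. A point of $\Omega_1$ is *admissible* if every ray from it meets $\partial\Omega_1$ exactly once, at an angle to the normal that lies in $I$. For instance, every point is admissible if $\Omega_1$ is convex and $I=(-\pi/2,\pi/2)$. Fix a compact set $K$ of admissible points.

For $X\in RK$ we center $u_*$, $w^i$, and the polar coordinates at $X$. We write the boundary as $r=\rho(\theta)$, put $\zeta=\min\rho$ and $d(x)=-\operatorname{dist}(x,\partial\Omega)$, and define
$$m(x)=\exp\left[\eta R\,(r/\rho(\theta)-1)\right],\tag{9}$$
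with a small fixed $\eta>0$. Thus $e^{-\eta R}\le m\le1$, and $\ln m$ is comparable to both $\eta d$ and $\eta(r-\rho)$. Positive constants $c,C$ are independent of $R$ and $X$, and limits as $R\to\infty$ are uniform in $X\in RK$.

## III. Analytical results

The first result sharpens exponential localization to an asymptotic formula.

**Theorem 1.** *Under H1–H3 there are complex constants $c^0,c_n,c_t$ such that, with $(c^1,c^2)=c_n\hat r+c_t\hat\theta$,*
$$w^i=\operatorname{Re}\left[c^i\,r^{\beta-1/2}e^{-\nu r}\psi(\xi)\right]+o(g(r)),\qquad r\to\infty.\tag{10}$$
*The formula may be differentiated once, with the same error.*

*More generally, let $w(r,\theta-\tau)=O(e^{-\eta_*r})$ solve $L^\dagger w=\sigma w$. Suppose that $\mathcal L(\cdot,0)-\sigma$ has no root on $\operatorname{Re}\nu=\eta_*$, and that its first root to the right of this line is unique and simple. Then $w=r^{\beta-1/2}e^{-\nu r}(c_w\psi+o(1))$ for a constant $c_w$, with $\nu,\psi,\beta$ computed from that root.*

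Both the localization length and the algebraic factor are therefore fixed by the far field. The proof is in the Appendix.

To describe drift, we seek a periodic $U$ and constants $a=(a_0,\mathbf a)\in\mathbb R^3$ such that
$$(\omega+a_0)\partial_\tau U+\mathbf a\cdot\nabla U=D\nabla^2U+f(U)\ \text{ in }\Omega,\qquad\partial_nU=0.\tag{11}$$

**Theorem 2.** *Assume H1–H4. For large $R$ and every $X\in RK$, problem (11) has a solution $(U_X,a(X))$, smooth in $X$, with the following properties.*

*(a) The difference $v=U_X-u_*$ satisfies*
$$|v|\le C\min\{m,\ e^{\eta_1(r-\zeta)}\}.\tag{12}$$
*Within any fixed distance of the boundary, $v=s_\alpha(d,\xi)+o(1)$, where $\alpha$ is the local angle of incidence.*

*(b) The solution of (1) with initial value $U_X(\cdot,0)$ satisfies*
$$\left|u(x,t)-U_X(x+\mathbf at,(\omega+a_0)t)\right|\le C|\mathbf a|\,e^{Ct+d(x)}\tag{13}$$
*for $0\le t\le cR$ and $d(x)\le-1$.*

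*(c) For a sufficiently small $c>0$,*
$$\boxed{\,a_i=\operatorname{Re}\left[S\oint_{\partial\Omega}c^i\,r^{\beta-1/2}e^{-\nu r}\,dl\right]+o(E),\qquad E=g(\zeta)\oint_{\partial\Omega}e^{-c(r-\zeta)}dl.\,}\tag{14}$$

Part (b) gives generalized relative periodic orbits in the sense of Refs. [6,7]. Their period is $T=2\pi/(\omega+a_0)$, their shift is $\mathbf h=\mathbf aT$, and the core moves with velocity $-\mathbf a$. Parts (a) and (b) are proved in the Appendix.

*Proof of (c).* Put $N(v)=f(u_*+v)-f(u_*)-f'(u_*)v$. Then $Lv+N(v)=\sum_ja_j\partial_jU$ and $\partial_nv=-\partial_nu_*$. Green's formula gives the exact identity
$$\sum_ja_j\langle\!\langle w^i,\partial_jU\rangle\!\rangle=-\oint\langle w^i,D\partial_nu_*\rangle dl-\oint\langle\partial_nw^i,Dv\rangle dl+\langle\!\langle w^i,N(v)\rangle\!\rangle.\tag{15}$$
The construction shows that $\partial_jv=O(m)$, so the matrix on the left tends to the identity by dominated convergence.

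We first localize the right-hand side. Since $2\eta_1>\gamma$, we can choose a small $\epsilon>0$ with $(2-\epsilon)\eta_1>\gamma$. By (12),
$$|N(v)|\le Cm^\epsilon\min\{1,e^{(2-\epsilon)\eta_1(r-\zeta)}\}.$$
Also $m\le e^{-c_0(\rho-r)}$ for some $c_0>0$, and
$$g(r)\le Cg(\zeta)(1+|r-\zeta|)^Ce^{-\gamma(r-\zeta)}.$$
Taking $\epsilon c_0<\gamma$ and then $c$ small, we obtain
$$r\,|w^i|\,|N(v)|\le C\zeta g(\zeta)\,e^{-c|r-\zeta|}e^{-2c(\rho-\zeta)}.$$
The boundary integrands in (15), and that of the main term of (14), are bounded by $Cg(\zeta)e^{-2c(\rho-\zeta)}$. Moreover, $dl$ is comparable to $\zeta\,d\theta$. Hence all these terms are $O(E)$, and restricting them to the region
$$\rho-\zeta\le M,\qquad\rho-r\le2M$$
changes them by $O(e^{-cM}E)$.

Next let $R\to\infty$ in (a) along a ray to a nearest boundary point. This gives $s_0=O(e^{\eta_1x})$, so the integral in (8) converges exponentially.

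Now fix $M$. Since $\rho-\zeta$ is nonnegative,
$$\rho'^2\le2(\rho-\zeta)\max|\rho''|\le CMR$$
in the restricted region. The angle of incidence there is thus $O(R^{-1/2})$. Consequently
$$n=\hat r+o(1),\qquad dl=\rho\,d\theta\,(1+o(1)),\qquad v=s_0(r-\rho,\xi)+o(1),$$
and $\partial_nu_*=ku_0'+o(1)$.

Insert (10) and note that averaging over $\tau$ is averaging over $\xi$. The three terms of (15) become the integral in (14) multiplied, respectively, by the three terms of (8). The error is $o(E)+O(e^{-cM}E)$. Letting $R\to\infty$ and then $M\to\infty$ proves (14). ∎

For a stable spiral, the same quantities govern nearby solutions over the whole, exponentially long, drift.

**Theorem 3.** *Assume H1–H5. There are $\delta,\mu>0$ such that the following holds for large $R$. Let $X_0\in RK$, and let continuous initial data satisfy $|u(\cdot,0)-U_{X_0}(\cdot,\tau_0)|\le\delta m$. Then there are $X(t)$ and $\tau(t)$, with $|X(0)-X_0|\le Ce^{-\eta R}$, such that*
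$$\begin{aligned}|u-U_X(\cdot,\tau)|&\le C\left(e^{-\mu t}+E(X)\right)m,\\ |\dot X+\mathbf a(X)|+|\dot\tau-\omega-a_0(X)|&\le Ce^{-\eta R}\left(e^{-\mu t}+E(X)\right)\end{aligned}\tag{16}$$
*for as long as $X(t)\in RK$. The weight $m$ is centered at the current position.*

The proof is in the Appendix.

## IV. Discussion

Suppose that $X/R$ ranges over a compact set on which the nearest boundary point is unique and $\kappa\zeta<1$. Here $\kappa$ is the curvature of $\partial\Omega$ at that point, positive for convex domains. Let $\hat n$ and $\hat t$ be the outward normal and the counterclockwise tangent there. At arclength $l$ from this point, $r=\zeta+(1-\kappa\zeta)l^2/2\zeta+O(|l|^3/R^2)$. Laplace's method turns (14) into
$$\mathbf a=\operatorname{Re}\left[S\,(c_n\hat n+c_t\hat t)\sqrt{\frac{2\pi}{\nu(1-\kappa\zeta)}}\;\zeta^\beta e^{-\nu\zeta}\right]+o\left(\zeta^{\operatorname{Re}\beta}e^{-\gamma\zeta}\right).\tag{17}$$
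The same formula holds for $a_0$ with coefficient $c^0$. In particular, the drift and the period correction decay on the localization length $1/\gamma$ of the response functions, as conjectured in Ref. [6] and observed in Ref. [7].

If $X$ is a center of rotational symmetry of $\Omega$, the uniqueness in the construction forces $\mathbf a=0$. Then $U_X$ gives an exactly periodic solution of (1). At the center of a disc,
$$a_0=2\pi\operatorname{Re}\left[Sc^0R^{\beta+1/2}e^{-\nu R}\right]+o\left(R^{\operatorname{Re}\beta+1/2}e^{-\gamma R}\right),\tag{18}$$
which supplies the leading term behind the exponential bound of Ref. [9].

Reference [7] inferred bound states from the zeros of a fitted shift function. In a disc their existence now follows from (1).

**Corollary.** *Assume H1–H5, $\operatorname{Im}\nu\ne0$, and $Sc_n\ne0$. Let $\Omega$ be a disc of radius $R$, and let $J\subset(0,1)$ be a compact interval such that positions with $\zeta/R\in J$ are admissible. There are*
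$$\frac{|J|\,|\operatorname{Im}\nu|}{2\pi}R+O(1)$$
*distances $\zeta_j\in RJ$, asymptotically spaced by $2\pi/|\operatorname{Im}\nu|$, with the following property. If a solution in Theorem 3 has $X_0$ at distance $\zeta_j$ from the wall, its core stays at distance $\zeta_j+o(1)$ for all $t\ge0$.*

*Proof.* By (16) and (17),
$$\dot\zeta=\mathcal A(\zeta)\left[\cos(\zeta\operatorname{Im}\nu-\operatorname{Im}\beta\,\ln\zeta+\text{const})+o(1)\right]+O(e^{-\eta R-\mu t}),$$
where $\mathcal A>0$ is comparable to $E$. Let the $\zeta_j$ be the zeros at which the cosine decreases, omitting the first and last. To move a small fixed distance from $\zeta_j$, the core must cross an interval of fixed length on which the first term points back. The last term cannot carry it across, since its time integral is $O(e^{-\eta R})$. Thus $X$ never leaves the admissible annulus, and (16) holds for all time. ∎

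Suitable intervals $J$ always exist, because points near the center of the unit disc are admissible.

We now compare (14) with the drift formula of Ref. [7]. Averaged over a period, that formula retains only the first term on the right of (15). It therefore yields (14) with $S_B$ in place of $S$. The exponent, the power of $\zeta$, and the dependence on shape are correct, but the two omitted terms are of the same order as the retained one. This is consistent with the discrepancy in amplitude quoted in Sect. I, although we have not evaluated $S$ for the Karma model.

To interpret $S$, define
$$\Phi(x)=e^{-\nu x}\left[\langle\psi,D(\partial_x+k\partial_\xi)s_0\rangle+\langle(\nu-k\partial_\xi)\psi,Ds_0\rangle\right].\tag{19}$$
The equation for the sink gives $\Phi'=-e^{-\nu x}\langle\psi,N_0(s_0)\rangle$, and its boundary condition then gives $S=\Phi(-\infty)$. By (4), $S$ is the amplitude of the mode $e^{\nu x}\phi$ in the tail of the sink. The law (14) thus pairs a tail with an adjoint tail, as in the theory of weakly interacting pulses [10].

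The two constants do differ, even when the boundary layer is weak. Consider the CGLE
$$\partial_tA=\nabla^2A-i\omega_0A+(1-i\omega_1)(1-|A|^2)A,\qquad\omega_0>0.$$
Its wave trains have amplitude $B_k=\sqrt{1-k^2}$ and frequency $\omega=\omega_0+\omega_1k^2$. The wavenumber selected by the spiral tends to zero with $\omega_1$ [11].

**Proposition.** *For small $k>0$ there is a sink at normal incidence, and $S/S_B\to2$ as $k\to0$, uniformly in $0<\omega_1\le1$.*

*Proof.* Up to shifts by multiples of $ik$, the roots $(\nu,0)$ solve
$$(\nu^2-in\omega)(\nu^2-in\omega-2B_k^2)+4k\nu(k\nu+\omega_1B_k^2)=0,\qquad n\in\mathbb Z.$$
For $n\ne0$ the first term has modulus at least $c(1+|\nu|^2)^2$ in a fixed strip about the imaginary axis, so that strip contains no such roots. For $n=0$ the roots are $0$, two numbers near $\pm\sqrt2$, and a simple root $\nu\sim2\omega_1k$. The last is therefore the leading root.

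A solution $A=B(x)\exp[i\int P\,dx-i\omega t]$ satisfies
$$B''=B(P^2+B^2-1),\qquad P'=\omega_1(1-B^2-k^2)-2PB'/B.\tag{20}$$
At $k=0$ the equilibrium $(B,B',P)=(1,0,0)$ has eigenvalues $\pm\sqrt2$ and $0$. Its right and left null vectors are $(0,0,1)$ and $(0,\omega_1,1)$.

There is a reversible center manifold, smooth in the parameters [12], on which $B=1-P^2/2+\dots$ and $B'$ is odd in $P$. The reduced vector field vanishes at $P=\pm k$. It also vanishes identically for $\omega_1=0$, when (20) has a curve of equilibria. Hence
$$P'=\omega_1(P^2-k^2)G(P),\qquad G=1+O(|P|+k),$$
with $G$ uniformly Lipschitz, and $\nu=2\omega_1kG(k)$.

The orbit with $P(0)=0$ has $B'(0)=0$ and tends to $P=k$ as $x\to-\infty$, so it is a sink. Along it,
$$\ln\frac{k-P}{k+P}-\nu x=-2k\int_0^{P}\frac{G(y)-G(k)}{k^2-y^2}\,dy=O(k).$$
Thus $e^{-\nu x}(P-k)\to-2k(1+O(k))$.

On linearized perturbations, $\Phi$ is conserved and equals $e^{-\nu x}$ times a fixed linear form. This form must annihilate constant phase shifts, so it is a left eigenvector of the linearization of (20) for the eigenvalue $\nu$. Its direction tends to $(0,\omega_1,1)$. Now $S$ is its value on the tail vector $-2k[(0,0,1)+o(1)]$, while $S_B$ is its value on $(0,0,-k)$. ∎

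## V. Conclusions

The interaction of a spiral wave with a distant no-flux boundary separates into independent factors. The far field determines $\nu$ and $\beta$, the core determines $c^0$, $c_n$, and $c_t$, and a one-dimensional sink determines $S$. The geometry enters only through the integral in (14). Once these constants are known, they give the leading drift and period correction at every admissible position in every sufficiently large domain.

The theorems are conditional on H1–H5, which we have not verified for a particular model. Hypothesis H2(c) and the oblique sinks go beyond what is needed for a spiral centered in a disc. If $S$ or a core coefficient vanishes, the corresponding formula gives only an upper bound. Corners, nondiffusing variables, meandering spirals, and adjoint modes from the continuous spectrum are not covered.

## Appendix

We use the standard local Schauder and $L^p$ estimates for parabolic equations [13]. They apply componentwise and uniformly in $R$.

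**Lemma 1.**

*(a) For bounded $\operatorname{Re}p$ and large $|\operatorname{Im}p|$, the inverse of $\mathcal L(p)-\sigma$ exists and is $O(|\operatorname{Im}p|^{-1})$ on $L^2$.*

*(b) If no root has $\operatorname{Re}p=q$, the linearization about the plane wave has no nonzero periodic solution that is $O(e^{q\cdot x})$. This applies to all sufficiently small $q\ne0$ in any cone $q_1\ge c|q|$.*

*(c) Under H5, for small $q\neq0$ in such a cone, the same holds for solutions that obey the bound uniformly for $\tau\le0$.*

*Proof.* Write $p=q+i\ell$. On $e^{in\xi}$, the differential part of (3) is diagonal, with entries of modulus at least
$$c\left[(\ell_1+kn)^2+\ell_2^2+|n|\right]-C\ge c'|\ell|-C'.$$
The remaining part is bounded, which gives (a).

In the variables $(x,\xi)$, a periodic solution divided by $e^{q\cdot x}$ is bounded and is annihilated by $\mathcal L(q+\nabla)$. Its Fourier transform in $x$ is annihilated by the smooth invertible family $\mathcal L(q+i\ell)$, and so vanishes.

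By (a) and H2(a), roots with small $q$ lie near $p=0$. There (5) gives $p_1=(d_\perp/c_g)p_2^2+O(|p_2|^3)$, and hence $q_1\le Cq_2^2$. This excludes small $q\neq0$ in the cone and proves (b).

For (c), note that shifting $\ell_1$ by $k$ only shifts the spectrum vertically. For small $p$, (5) gives $\operatorname{Re}\lambda\le-c_gq_1+C|q|^2-c|\ell|^2<0$. An energy estimate handles large $\ell_2$, and H5 and continuity handle the rest. So every $\mathcal L(q+i\ell)$ generates an exponentially decaying semigroup.

For a vector function $G\in C_c^\infty(\mathbb R^2)$ and $t\le t_0\le0$, put
$$\Psi=\int e^{-(q+i\ell)\cdot x}\left[e^{(t_0-t)\mathcal L(q+i\ell)^T}G(\ell)\right](kx_1-\omega t)\,d\ell .$$
This solves the adjoint equation. Integration by parts in $\ell$ gives $e^{q\cdot x}|\Psi|\le C(1+|x|)^{-3}e^{-c(t_0-t)}$. For a solution $z$ as in (c), the conserved integral $\int\Psi\cdot z\,dx$ is therefore zero. Since $G$ is arbitrary, $z(\cdot,t_0)=0$. ∎

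**Proof of Theorem 1.** It suffices to treat a nonzero solution $w=e^{in\theta}W(r,\xi)=O(e^{-\eta_*r})$ of $L^\dagger w=\sigma w$. For the response functions, $\sigma=0$, $n\in\{0,1\}$, and $\eta_*>0$ is small.

Let $\nu_j$ denote the one or two leading roots. By Lemma 1(a) and analytic Fredholm theory, each vertical strip contains finitely many roots. Choose $\gamma_-<\eta_*<\gamma<\gamma_+$ so that no other root has real part in $[\gamma_-,\gamma_+]$. Define
$$A(r)=\frac{\max_{\theta,\tau}|w|}{g(r)},\qquad Q(x)=\min_\pm e^{(\gamma_\pm-\gamma)x},\qquad\bar A(r)=\sup_{s\ge0}Q(s-r)A(s).$$
Then $\bar A$ is finite. Since $Q(x)Q(y)\le Q(x+y)$, we have $Q(s-r)\bar A(s)\le\bar A(r)$. Because $\partial_\xi=-\partial_\tau$, interior estimates bound each derivative of $W$ by $Cg\bar A$.

Put $\mathcal D=\partial_r+(k+b/r)\partial_\xi$ and
$$V_j=r^{-\beta_j-1/2}e^{\nu_jr}(\phi_j+\tilde\phi_j/r).$$
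Apply $D(\mathcal D^2+\mathcal D/r)+\omega\partial_\xi+f'(u_*)-\sigma$ to $V_j$. The leading term vanishes, and the coefficient of $1/r$ is
$$(\mathcal L(\nu_j,0)-\sigma)\tilde\phi_j+2D(\nu_j+k\partial_\xi)(b\phi_j'-\beta_j\phi_j)+f''(u_0)[u_1,\phi_j].$$
By (4) and (6), we can choose $\tilde\phi_j$ to cancel it. The remainder is of relative order $r^{-2}$, as is the angular part of the Laplacian acting on $w$. Hence the fluxes
$$\Phi_j=r\left[\langle W,D\mathcal DV_j\rangle-\langle\mathcal DW,DV_j\rangle\right]$$
satisfy
$$|\Phi_j'|\le Cr^{-2}\bar A.\tag{A1}$$

Along any sequence $r\to\infty$, the functions $W(r+x,\xi)/(g(r)\bar A(r))$ have a subsequence converging locally with all derivatives. The limit $W_\infty$ is bounded by $\max_\pm e^{-\gamma_\pm x}$. It solves the equation with coefficients independent of $x$ whose symbol on $e^{-\nu x}$ is $(\mathcal L(\nu,0)-\sigma)^T$.

We identify $W_\infty$ by a contour shift, as in Ref. [14]. Split it by a smooth cutoff into parts supported on right and left half-lines. The parts solve equations with opposite, smooth, compactly supported sources. Their inverse Laplace representations therefore have opposite integrands, on vertical lines just left of $\gamma_-$ and just right of $\gamma_+$. By Lemma 1(a) their sum is a sum of residues. Thus $W_\infty$ is a combination of the $e^{-\nu_jx}\psi_j$.

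The flux between $e^{-\nu_ix}\psi_i$ and $e^{\nu_jx}\phi_j$ is constant in $x$, so by (4) it equals $\delta_{ij}$. Since the sequence was arbitrary,
$$W=\sum_j\Phi_j(r)\,r^{\beta_j-1/2}e^{-\nu_jr}\psi_j+o(g\bar A),\tag{A2}$$
and likewise for first derivatives.

It remains to bound $\bar A$. By (A2), $A\le C|\Phi|+\bar A/2$ for $r\ge r_0$, with $C$ independent of the large number $r_0$. Taking the weighted supremum gives
$$\bar A(r)\le C_{r_0}e^{-(\gamma_+-\gamma)r}+2C\sup_{s\ge r_0}Q(s-r)|\Phi(s)|.$$
By (A1), $Q(s-r)|\Phi(s)-\Phi(r)|\le Cr_0^{-2}\bar A(r)$ for $r,s\ge r_0$. For large $r_0$ it follows that $\bar A\le C(1+|\Phi|)$. Gronwall's inequality in (A1) now shows that $\Phi$ and $\bar A$ are bounded and that $\Phi$ converges. Then (A2) gives the asymptotics, and taking real and imaginary parts of $W$ gives (10). ∎

**The linear problem in $\Omega$.** Let $\chi$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Define
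$$\bar U=u_*+\chi(d/\sqrt R)\,s_\alpha(d,\xi)-d\,\chi(d)\,j_n .$$
Here $\xi$ is given by (2). The angle $\alpha$ and the normal derivative $j_n$ of the first two terms are evaluated at the nearest boundary point. Thus $\partial_n\bar U=0$. By H1 and H4, $j_n\to0$ with all derivatives.

Around any sequence of points with $R\to\infty$, a subsequence of $\bar U$ converges locally and smoothly, up to rigid motions and time shifts. There are three cases:

1. If $r$ stays bounded, the limit is the spiral.
2. If $r\to\infty$ and $d\to-\infty$, it is a plane wave.
3. If $d$ stays bounded, it is a sink (7).

In cases 2 and 3 the normalized weight converges to $e^{q\cdot x}$, where $q$ is a limit of $\nabla\ln m$. We have $|q|\le C\eta$ and $q\cdot\hat r\ge c\eta$. In case 3, $q$ points along the outward normal.

Fix $\eta$ so small that Lemma 1 applies to these $q$, that $e^{\eta R}m\le e^{\eta_2r}$, and that $\bar U-u_*$ and its derivatives are $O(m^2)$. If H5 is not assumed, take $\eta_2=\eta_1$.

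For $j=0,2$, let $\|z\|_j$ be the supremum over $x$ of $m(x)^{-1}$ times the parabolic Hölder norm of order $j+\frac12$ of $z$ on $(B(x,1)\cap\Omega)\times S^1$. The residual
$$\mathcal R=D\nabla^2\bar U+f(\bar U)-\omega\partial_\tau\bar U$$
is $O(m^2)$ with its derivatives, and tends to zero within any fixed distance of the boundary. Hence $\|\mathcal R\|_0\to0$.

Let $\tilde w^i$ be $w^i$ times a fixed radial cutoff. Choose the cutoff so wide that the matrix $\int\tilde w^i\cdot\partial_ju_*\,dx$ is within $\frac14$ of the identity for all $\tau$.

**Lemma 2.** *(a) For large $R$, the periodic problem*
$$\left[D\nabla^2+f'(\bar U)-\omega\partial_\tau\right]z-\sum_ja_j\partial_j\bar U=F,\qquad\partial_nz=0,\qquad\langle\!\langle\tilde w^i,z\rangle\!\rangle=0\tag{A3}$$
*has a unique solution, and $\|z\|_2+e^{\eta R}|a|\le C\|F\|_0$.*

*(b) On $\mathbb R^2$, with $\bar U=u_*$ and weight $e^{\eta_1r}$, every solution with $z$ compactly supported satisfies $\|z\|_2+|a|\le C\|F\|_0$.*

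*Proof.* We use the contradiction argument familiar from gluing constructions [15]. Problem (A3) is Fredholm of index zero, so only the estimate is needed. If it fails, Schauder estimates provide a sequence with $R\to\infty$, $\|F\|_0\to0$, bounded $\|z\|_2$, and
$$\sup|z|/m+e^{\eta R}|a|=1.$$

A subsequence of $e^{\eta R}(z,a)$ converges locally to a solution of $Lz_\infty=\sum a_{\infty,j}\partial_ju_*$ with $z_\infty=O(e^{\eta_1r})$. Since $\eta_1<\gamma$, Theorem 1 allows us to pair this equation with $w^i$, which gives $a_\infty=0$. Then H3 and the constraints give $z_\infty=0$.

There are therefore points $x_*$ with $r\to\infty$ at which $|z|\ge m/2$ for some $\tau$. The functions $z(x_*+\cdot)/m(x_*)$ have a nonzero limit bounded by $e^{q\cdot x}$. It solves the linearization about a plane wave or a sink, contradicting Lemma 1(b) or H4.

The proof of (b) is the same, without the factor $e^{\eta R}$. The only far-field limit is a plane wave with $q=(\eta_1,0)$, which H2(c) and Lemma 1(b) exclude. ∎

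**Proof of Theorem 2(a).** With $U=\bar U+z$, problem (11) and the constraints become (A3) with
$$F=-\mathcal R-\left[f(\bar U+z)-f(\bar U)-f'(\bar U)z\right]+\sum_ja_j\partial_jz.$$
Since $m\le1$, the nonlinear terms have Lipschitz constant $O(\delta)$ on the ball $\|z\|_2+e^{\eta R}|a|\le\delta$. For small fixed $\delta$ and large $R$, the contraction principle gives a unique solution in this ball, of norm $o(1)$. This proves $\|v\|_2\le C$, $|a|\le e^{-\eta R}$, and the convergence to the sink.

For the second bound in (12), put $\tilde\chi=1-\chi(r-\zeta+M)$ and $\tilde v=\tilde\chi v$. On $\mathbb R^2$,
$$L\tilde v-\sum_ja_j\partial_ju_*=-\tilde\chi N(v)+\sum_ja_j\partial_j\tilde v+F_1,$$
where $F_1$ has bounded Hölder norm and is supported in $r\ge\zeta-M-2$. On the support of $\tilde\chi$, the local Hölder norms of $v$ are $O(e^{-cM})$. Lemma 2(b) therefore gives, with weight $e^{\eta_1r}$,
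$$\|\tilde v\|_2\le C(e^{-cM}+|a|)\|\tilde v\|_2+Ce^{-\eta_1(\zeta-M)}.$$
Fixing $M$ large proves the bound for $r\le\zeta-M-2$. Elsewhere it follows from the boundedness of $v$.

The linearization of (11) at $(U,a)$ differs from (A3) by $o(1)$ in operator norm. The implicit function theorem and uniqueness therefore give smooth dependence on $X$.

We also need a bound on that dependence. The function $\partial_{X_j}U+(1-\chi(d))\partial_jU$, together with $\partial_{X_j}a$, solves the linearized problem with a bounded source supported in $-2\le d\le-1$. It satisfies the constraints, as one sees by differentiating $\langle\!\langle\tilde w^i,U_X-u_*\rangle\!\rangle=0$ in $X_j$ and integrating by parts. Hence
$$|\partial_{X_j}U+\partial_jU|\le Cm,\qquad j=1,2.\tag{A4}$$
∎

**Proof of Theorem 2(b).** The function $U(x,(\omega+a_0)t)$ satisfies the boundary condition and solves (1) up to a source $O(|\mathbf a|)$. By Gronwall's inequality it differs from $u$ by at most $C|\mathbf a|e^{Ct}\le1$ for $t\le cR$.

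The difference in (13) obeys a bound of the same form. On $d<-\frac12$ it solves a homogeneous linear system with bounded coefficients and zero initial data. Given $x_0$, compare the moduli of its components on the ball of radius $|d(x_0)|-\frac12$ about $x_0$ with the supersolution
$$C|\mathbf a|\exp\left[C't+d(x_0)+\sqrt{1+|x-x_0|^2}\right].$$
Evaluating at $x_0$ gives (13). ∎

**Proof of Theorem 3.** Write $u=U_X(\cdot,\tau)+z$ and $\|z\|=\sup_x|z|/m$. Determine $X$ and $\tau$ by
$$\int\tilde w^i(x-X,\tau)\cdot z\,dx=0.$$
By (A4), the Jacobian of these conditions is uniformly invertible while $\|z\|$ is small. The decomposition therefore exists and can be continued. The initial adjustment is $O(\delta e^{-\eta R})$, so $\|z(0)\|\le C\delta$.

Put $\epsilon_0=\dot\tau-\omega-a_0$ and $\boldsymbol\epsilon=\dot X+\mathbf a$. Then
$$\partial_tz=D\nabla^2z+f(U+z)-f(U)-\epsilon_0\partial_\tau U-\boldsymbol\epsilon\cdot\partial_XU+\mathbf a\cdot(\nabla U+\partial_XU).\tag{A5}$$
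Differentiating the constraints and using (A4) gives
$$|\epsilon|\le C\Big(\sup_{\operatorname{supp}\tilde w}|z|+e^{-\eta R}|a|\Big)\le Ce^{-\eta R}(\|z\|+|a|).\tag{A6}$$
Thus $|\partial_tz-D\nabla^2z|\le C(\|z\|+|a|)m$.

After smoothing $m$ at its vertex, $e^{Ct}m$ is a supersolution of the no-flux heat equations, since $\partial_nm>0$. Moreover, $\ln m$ is uniformly Lipschitz in $X$. Gronwall's inequality gives
$$\|z(t)\|\le Ce^{Ct}\Big(\|z(0)\|+\sup_{s\le t}|a|\Big).\tag{A7}$$

We claim that there are $\mu,\delta_1,C>0$ such that, for large $R$ and while $\|z\|\le\delta_1$,
$$e^{\mu t}\|z(t)\|\le C\Big(\|z(0)\|+\sup_{s\le t}e^{\mu s}|a(X(s))|\Big).\tag{A8}$$
Otherwise there is a sequence with $\mu,\delta_1\to0$ and $R\to\infty$ along which the ratio of the left side to the bracket diverges. Let $t_*$ maximize the left side over the time interval concerned. By (A7), $t_*\to\infty$. Shift $t_*$ to zero and divide $z$, $\epsilon$, and the source in (A5) by $\|z(t_*)\|$. On bounded intervals of negative time, $\|z\|\le1+o(1)$, the normalized source tends to zero, $\dot X\to0$, and $\dot\tau\to\omega$.

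Near the core, a subsequence of $e^{\eta R}z$ converges to a function $z_\infty$ bounded by $e^{\eta_2r}$ for $t\le0$. It satisfies the constraints and solves the linearization about $u_*$ with a source $\sum b_j(t)\partial_ju_*$, where the $b_j$ are bounded.

Let $B_j'=b_j$. Then $z_\infty-\sum B_j\partial_ju_*$ solves the homogeneous equation. Its pairings with the $w^i$ are constant, so the $B_j$ are bounded. By H5 it is a combination of Goldstone modes, and the constraints force $z_\infty=0$. The first inequality in (A6) now gives $e^{\eta R}\epsilon\to0$ locally uniformly.

The points at which $|z(\cdot,0)|=m$ therefore have $r\to\infty$. Passing to the limit around them, as in Lemma 2, gives a nonzero solution bounded by $e^{q\cdot x}$ for $t\le0$, about either a plane wave or a sink. This contradicts Lemma 1(c) or H5, and proves (A8).

For small $\delta$ and large $R$, (A8) keeps $\|z\|$ below $\delta_1$. Finally, $|a|\le CE$ by (14), $\ln E$ is uniformly Lipschitz in $X$, and $\dot X=o(1)$. The supremum in (A8) is thus at most $Ce^{\mu t}E(X(t))$. Together with (A6), this proves (16). ∎
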